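# The fate of Landau levels under δ-interactions: a proof from one identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrndt, Holzmann, Lotoreichik and Raikov studied the Landau Hamiltonian perturbed by a δ-interaction of constant sign on a curve. They proved that its eigenspace at a Landau level is the kernel of a Toeplitz operator plus a finite-dimensional space, and that the extra space is trivial at weak coupling. We deduce their theorem from one quadratic identity, for both signs and all levels at once, with larger coupling thresholds. A separate short argument shows that the Toeplitz kernel at level $q$ has dimension at most $q$ for every curve.

## 1. Results

Let $b>0$ and $A(x)=\frac b2(-x_2,x_1)$. The Landau Hamiltonian $H_0$ is the self-adjoint operator in $L^2(\mathbb R^2)$ with quadratic form
$$
h[u]=\|(-i\nabla-A)u\|^2,\qquad u\in X:=\{u\in L^2:\ (-i\nabla-A)u\in L^2\}.
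$$
The space $X$ is a Hilbert space with norm $\|u\|_X^2=h[u]+\|u\|^2$. Norms without a subscript are $L^2$ norms. The spectrum of $H_0$ consists of the Landau levels $\Lambda_j=b(2j+1)$, $j=0,1,2,\dots$. We denote the corresponding eigenprojections by $\Pi_j$.

Let $\Gamma$ be a $C^{1,1}$ Jordan curve, and let $v\in L^p(\Gamma)$, $p>1$, satisfy $v\ge0$ and $v\not\equiv0$. Let $H_{\pm v}$ be the self-adjoint operator with form
$$
h[u]\pm\int_\Gamma v|u|^2\,ds,\qquad u\in X.
$$
The Toeplitz operator $T_q(v\delta_\Gamma)$ is the operator in $\operatorname{ran}\Pi_q$ with form $\int_\Gamma v|u|^2\,ds$.

**Theorem 1.** *Let $q\ge0$ be an integer.*

**(i)** *$\ker T_q(v\delta_\Gamma)\subset\ker(H_{\pm v}-\Lambda_q)$.*

**(ii)** *This inclusion has finite codimension $n_q^\pm$, and $n_0^+=0$. In particular,*
$$
\dim\ker(H_{\pm v}-\Lambda_q)=\dim\ker T_q(v\delta_\Gamma)+n_q^\pm .
$$

**(iii)** *There is a constant $c>0$, depending only on $\Gamma$ and $p$, such that the two kernels coincide whenever $\|v\|_{L^p(\Gamma)}<v_q^\pm$, where*
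$$
v_0^+=\infty,\qquad
v_q^+=\frac{2bc}{\Lambda_{q-1}+1}\quad(q\ge1),\qquad
v_q^-=\frac{2bc}{\Lambda_{q+1}+1}\quad(q\ge0).
$$

**Theorem 2.**

**(a)** *For all $\Gamma$, $v$ and $q$ as above, $\dim\ker T_q(v\delta_\Gamma)\le q$. Consequently $\ker(H_{\pm v}-\Lambda_q)$ is always finite-dimensional.*

**(b)** *Let $q\ge1$, and let $\mathcal C_r$ be a circle of radius $r$. The set of $r>0$ with $\ker T_q(\delta_{\mathcal C_r})\ne\{0\}$ is infinite and discrete.*

### Previous results

Theorem 1 is the main theorem of Behrndt, Holzmann, Lotoreichik and Raikov [2, Theorem 3.1]. Their explicit thresholds in (iii) are the smaller numbers
$$
\frac{2bc}{(\Lambda_q+1)(\Lambda_{q-1}+1)}
\qquad\text{and}\qquad
\frac{2bc}{2b+(\Lambda_q+1)(\Lambda_{q+1}+1)}. \tag{1}
$$

Their proof [2, §5.1] is the only one I know. It adapts the Schur complement argument of Klopp and Raikov [3], who treated potentials of constant sign with $\|V\|_\infty<2b$. In [2], part (i) uses a description of the operator domain by transmission conditions. Parts (ii) and (iii) take six steps. The authors factorize a resolvent difference and remove a finite-rank spectral part of it to make one block invertible. They then form the Schur complement, identify its kernel, and invert it off that kernel.

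The same paper proves Theorem 2(b), and proves the bound in Theorem 2(a) for $q=0$ and for circles with $v=1$ [2, Theorems 3.6 and 3.9]. The proof for circles uses monotonicity and interlacing of zeros of Laguerre polynomials. For general curves and $q\ge1$, the Toeplitz kernel was known to be finite-dimensional when $v$ is bounded below by a positive constant ([1, Lemma 3.7] and [2, Remark 3.5]). The introduction of [2] leaves open whether its dimension can be estimated further.

### What is new

1. **A simpler proof of Theorem 1.** Part (i) is read off from the weak eigenvalue equation, and parts (ii) and (iii) follow from identity (5) below. The proof uses no resolvents, Schur complements, operator inverses or transmission conditions, and no result of [1, 2, 3].
2. **Larger thresholds.** With the same constant $c$, ours exceed (1) by a factor of at least $\Lambda_q+1$.
3. **The bound $q$ for all curves and weights.** Theorem 2(a) answers the question in [2] and, to my knowledge, is new in this generality.

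The splitting of the Landau levels into two groups is taken from [3]. Comparing the two diagonal blocks of a Hermitian form on a null vector is a familiar device for saddle-point matrices; see, for example, [8, Proposition 2.1]. There both blocks are semidefinite. Here one block need not be, and compactness controls the defect.

Theorem 1 is proved in Sections 2 and 3. Section 4 proves Theorem 2, so that all three theorems of [2] are covered.

## 2. Standard facts

We use three textbook facts, all of which are also used in [2]. Fix an open disc $D\supset\Gamma$.

* **Spectral theorem for $H_0$.** We have $\sum_j\Pi_j=I$. The space $X$ consists of those $u\in L^2$ for which $\sum_j\Lambda_j\|\Pi_ju\|^2$ is finite, and this sum equals $h[u]$.
* **Trace theorem** [5, Chapter 2, Theorem 6.2]. The trace map $H^1(D)\to L^m(\Gamma)$ is compact for $1\le m<\infty$.
* **Diamagnetic inequality** [4, Theorem 7.21]. If $u\in X$, then $|u|\in H^1(\mathbb R^2)$ and $|\nabla|u||\le|(-i\nabla-A)u|$ almost everywhere.

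Let $p'<\infty$ be the exponent conjugate to $p$. Let $c=c(\Gamma,p)>0$ be the best constant in the trace inequality $c\|f\|^2_{L^{2p'}(\Gamma)}\le\|f\|^2_{H^1(D)}$. Define
$$
B:X\to L^2(\Gamma),\qquad Bu=v^{1/2}\,u|_\Gamma .
$$
Since $A$ is bounded on $D$, restriction $X\to H^1(D)$ is bounded. By the trace theorem and Hölder's inequality, **$B$ is compact**. Hölder's inequality, the trace inequality for $f=|u|$, and the diamagnetic inequality give
$$
\|Bu\|^2\le\|v\|_{L^p(\Gamma)}\|u\|^2_{L^{2p'}(\Gamma)}\le c^{-1}\|v\|_{L^p(\Gamma)}\|u\|_X^2. \tag{2}
$$

Compactness also justifies the definition of $H_{\pm v}$, because it yields $\|Bu\|^2\le\frac12\|u\|_X^2+C\|u\|^2$ for some $C$. Indeed, otherwise there would be unit vectors $u_n\in X$ with $\|u_n\|\to0$ and $\|Bu_n\|^2>\frac12$. They would tend weakly to zero in $X$, contradicting compactness. So the forms $h[u]\pm\|Bu\|^2$ are closed and bounded below.

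Finally, $T_q(v\delta_\Gamma)$ has the nonnegative form $\|Bu\|^2$, so
$$
K:=\ker T_q(v\delta_\Gamma)=\{u\in\operatorname{ran}\Pi_q:\ Bu=0\}. \tag{3}
$$

## 3. Proof of Theorem 1

Fix a sign $\sigma=\pm1$. Put $E=\ker(H_{\sigma v}-\Lambda_q)$ and $d_j=\sigma(\Lambda_j-\Lambda_q)$. The Hermitian form
$$
a(u,w)=\sum_jd_j\langle\Pi_ju,\Pi_jw\rangle+\langle Bu,Bw\rangle,\qquad u,w\in X,
$$
is $\sigma$ times the form of $H_{\sigma v}-\Lambda_q$. By the definition of the operator associated with a form,
$$
E=\{u\in X:\ a(u,w)=0\text{ for all }w\in X\}. \tag{4}
$$

**Part (i).** If $u\in K$, then every term of $a(u,w)$ vanishes, by (3) and $d_q=0$. Hence $K\subset E$.

**The identity.** Let $P=\sum_{d_j<0}\Pi_j$. This is the projection onto the levels below $\Lambda_q$ if $\sigma=1$, and onto those above $\Lambda_q$ if $\sigma=-1$. It maps $X$ into $X$.

Let $u\in E$. By (4), $a(Pu,Pu)=a(u-Pu,u-Pu)$. Writing out both sides and moving the terms with $d_j<0$ to the right, we obtain
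$$
\boxed{\ \|BPu\|^2=\sum_{j}|\Lambda_j-\Lambda_q|\,\|\Pi_ju\|^2+\|B(u-Pu)\|^2\qquad(u\in E).\ } \tag{5}
$$

If $u\in E$ and $Pu=0$, then (5) forces $\Pi_ju=0$ for all $j\ne q$ and $Bu=0$. That is, $u\in K$. Conversely, $P$ vanishes on $K$. Therefore
$$
E/K\cong P(E). \tag{6}
$$
If $\sigma=1$ and $q=0$, then $P=0$, so $E=K$ for every $v$. This gives $n_0^+=0$ and $v_0^+=\infty$.

In all other cases, set
$$
\gamma:=\min_{d_j<0}\frac{|\Lambda_j-\Lambda_q|}{\Lambda_j+1}=\frac{2b}{\Lambda_{q-\sigma}+1}.
$$
The minimum is attained at $j=q-\sigma$, because the quotient equals $\bigl|1-\frac{\Lambda_q+1}{\Lambda_j+1}\bigr|$ and so increases as $j$ moves away from $q$. Keeping only the terms with $d_j<0$ on the right of (5) gives
$$
\|By\|^2\ge\gamma\|y\|_X^2\qquad\text{for all }y\in P(E). \tag{7}
$$

**Part (ii).** A compact operator sends every infinite orthonormal sequence to a sequence tending to zero. By (7), $P(E)$ therefore contains no infinite $X$-orthonormal sequence. By (6), $\dim E/K=\dim P(E)<\infty$.

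**Part (iii).** If $\|v\|_{L^p(\Gamma)}<c\gamma$, then (2) and (7) force $P(E)=\{0\}$, and so $E=K$ by (6). The number $c\gamma$ is the stated threshold. ∎

## 4. Proof of Theorem 2

Write $z=x_1+ix_2$ and $\beta=b/2$. Let $\mathcal F$ be the space of entire functions $g$ with $e^{-\beta|z|^2/2}g\in L^2(\mathbb R^2)$. We use the standard description of the Landau eigenspaces by creation operators ([6, §4.2]; see also [7, §3.1]). It states that $\operatorname{ran}\Pi_q=\{Ug:g\in\mathcal F\}$, where
$$
e^{\beta|z|^2/2}\,Ug(z)=(\partial_z-\beta\bar z)^qg(z)=\sum_{l=0}^q\binom ql(-\beta\bar z)^{q-l}g^{(l)}(z). \tag{8}
$$

**Part (a).** The measure $v\,ds$ is nonzero and has no atoms. Its support $S$ is thus an infinite compact set and has an accumulation point $z_0$. By (3) and continuity, every element of $K$ vanishes on $S$.

Suppose that $0\ne g\in\mathcal F$ has vanishing order $m\ge q$ at $z_0$. In (8), the term with $l=q$ is $g^{(q)}$, which has vanishing order exactly $m-q$. Every other term is $O(|z-z_0|^{m-q+1})$. Hence
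$$
e^{\beta|z|^2/2}\,Ug(z)=\alpha(z-z_0)^{m-q}+O(|z-z_0|^{m-q+1}),\qquad\alpha\ne0.
$$
So $Ug$ has no zeros in some punctured neighbourhood of $z_0$. That neighbourhood meets $S$, and hence $Ug\notin K$.

It follows that the linear map
$$
g\mapsto\bigl(g(z_0),g'(z_0),\dots,g^{(q-1)}(z_0)\bigr)\in\mathbb C^q
$$
is injective on $\{g\in\mathcal F:Ug\in K\}$. For $q=0$ this means that the space is $\{0\}$. Since $U$ maps this space onto $K$, we get $\dim K\le q$. The last assertion of (a) follows from Theorem 1(ii).

**Part (b).** The magnetic translations $u(x)\mapsto e^{-i\beta(x_1y_2-x_2y_1)}u(x-y)$, $y\in\mathbb R^2$, are unitary and commute with $H_0$. We may therefore centre the circle at the origin.

For $g=\sum_{k\ge0}g_kz^k$ and $|z|=r$, the right side of (8) is the uniformly convergent series
$$
\sum_{k\ge0}g_k\,C(k,\beta r^2)\,z^{k-q},
\qquad
C(k,t):=\sum_{l=0}^q\binom ql(-t)^{q-l}\,k(k-1)\cdots(k-l+1).
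$$
Here $C$ is the monic Charlier polynomial of degree $q$ in $k$. For each fixed $k$ it also has degree exactly $q$ in $t$, so $U(z^k)\not\equiv0$. By (3) and uniqueness of Fourier coefficients, $\ker T_q(\delta_{\mathcal C_r})\neq\{0\}$ if and only if $\beta r^2$ belongs to
$$
Z=\{t>0:\ C(k,t)=0\text{ for some integer }k\ge0\}.
$$

*The set $Z$ is discrete.* For $0<t\le T$, the monic polynomials $C(\cdot,t)$ have uniformly bounded coefficients, and hence uniformly bounded roots. Only finitely many integers $k$ can therefore occur, and each gives at most $q$ values of $t$. So $Z\cap(0,T]$ is finite.

*The set $Z$ is infinite.* Leibniz's rule gives
$$
\frac{d^q}{dt^q}\bigl(t^ke^{-t}\bigr)=t^{k-q}e^{-t}\,C(k,t).
$$
For each integer $k\ge q$, the derivative of order $q-1$ of $t^ke^{-t}$ vanishes at $0$ and tends to zero at infinity. By Rolle's theorem, $C(k,\cdot)$ has a positive root. A given $t$ is a root for at most $q$ values of $k$, so $Z$ is infinite. ∎
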